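# Universality and its limits for persistence in the Bak–Sneppen model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The persistence of the Bak–Sneppen model, the fraction of sites not yet updated, is analysed rigorously in every dimension. For the standard initial state it is exactly the reciprocal of the mean avalanche duration at the current gap. Independent, continuously distributed initial values with weight on both sides of the critical value $f_c$ give the same decay. Under a mild condition the ratio of the two persistences converges. Initial laws that end at $f_c$ with tail exponent $a$ instead turn the persistence exponent $\theta$ into $\theta+a(\theta-1)$, which is exactly $2+a$ for the one-sided chain. Finally, on a ring the last persistent sites are compound Poisson, which gives the limit law of the time at which persistence ends.

---

In an extremally driven system, each step acts where some field is smallest. The standard example is the Bak–Sneppen model [1], which is understood mainly through its hierarchy of avalanches [2,3]. Meester and Znamenski made this hierarchy rigorous [4]. Hénard recently used it to prove that the avalanche transition is sharp and to identify the stationary state, for the nearest-neighbour rule in every dimension [5].

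Less is known about the approach to that state. Head [6] studied it through the local persistence $R(t)$; see [7] for persistence in general. Assuming power laws for the avalanches, he derived $R(t)\sim t^{-\theta}$ with $\theta=\gamma/(\gamma-1)$, where $\gamma$ is the exponent of the mean avalanche duration. He found the same exponent for initial values uniform on $[f_0,1]$ with $f_0<f_c$. These states are special, because the standard system itself passes through each of them. For other initial laws, updated and persistent sites trigger avalanches at different rates, and the rate equation of [6] no longer closes. We know of no later treatment.

Here we determine how the decay depends on the law of independent initial values, without any scaling hypothesis. Theorem 1 is the exact form of Head's argument. The main result, Theorem 2, proves universality for a large class of initial laws and exhibits a continuum of other decay laws. Theorem 3 follows a finite ring down to its last persistent site.

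***The model:*** Fix a finite set $\Gamma\subset\mathbb Z^d$ with $0\in\Gamma$ and $|\Gamma|\ge2$, and a torus of side $L$ with $N=L^d$ sites. We replace the fitness $f\in[0,1]$ by $b=-\ln(1-f)$. An update finds the site $x$ of smallest value and gives the sites of $x+\Gamma$ independent ${\rm Exp}(1)$ values. This includes the nearest- and second-neighbour rules of [6]. In $d=1$ we call $\Gamma=\{-k,\dots,k\}$ a *symmetric chain* and $\Gamma=\{0,\dots,k\}$ a *one-sided chain*.

The initial values $\eta_x$ are independent with law $\rho$ on $[0,\infty]$, and $\bar\rho(b)=\rho((b,\infty])$. The *standard start* is $\rho={\rm Exp}(1)$, that is, uniform $f$. Let $R_N(t)$ be the fraction of sites unchanged by the first $\lfloor tN\rfloor$ updates. Limits as $N\to\infty$ are in probability unless stated otherwise.

A *$b$-avalanche* on $\mathbb Z^d$ begins with a forced update at $0$, all other values being above $b$. It stops when all values again exceed $b$. Let $A_b$ be the set of sites it updates and $S_b$ its number of updates. Put
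$$n(b)=\mathbb E|A_b|,\qquad \chi(b)=\mathbb ES_b,\qquad b_c=\sup\{b:n(b)<\infty\}.$$
Thus $n$ and $\chi$ are $\langle n_{\rm cov}\rangle$ and $\langle S\rangle$ of [6], and $f_c=1-e^{-b_c}$. Below, $c$ and $C$ denote positive constants that may change from line to line.

**Theorem 1.** *For the standard start, $R_N(t)\to R(t)$, where*
$$R(t(b))=\frac1{\chi(b)},\qquad t(b)=\int_0^b\chi(s)\,ds,\qquad 0\le b<b_c. \tag{1}$$
*Moreover $b_c-b=\int_{t(b)}^\infty R$, so $\int_0^\infty R=-\ln(1-f_c)$. The rate $-d\ln R/dt$ decreases to a limit $\kappa\ge0$. Always $R(t)\le Ct^{-4/3}$. For the chains $R(t)\ge c(1+t)^{-2}$, and for one-sided chains $R(t)\sim Ct^{-2}$.*

By integration, for $\gamma>1$ the laws $\chi=(b_c-b)^{-\gamma+o(1)}$ and $R=t^{-\gamma/(\gamma-1)+o(1)}$ are equivalent. The value $\gamma=2$ for the one-sided chain is due to [8]; see also [9].

**Theorem 2.** *Let $\rho$ give positive mass to $[0,b_c)$ and have no atom there. Then $R_N(t)$ has a deterministic limit $R_\rho(t)$, with the following behaviour as $t\to\infty$.*

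*(i) If $\bar\rho(b)=0$ for some $b<b_c$, then $R_\rho$ reaches zero at a finite time.*

*(ii) If $\rho([b_c,\infty])>0$, then $\ln R_\rho(t)/\ln R(t)\to1$. If in addition*
$$\int_{[0,b_c)}|\ln(b_c-b)|\,\rho(db)<\infty, \tag{2}$$
*then $R_\rho(t)/R(t)$ converges to a finite positive constant.*

*(iii) If $\bar\rho(b)\sim c(b_c-b)^a$ as $b\uparrow b_c$, with $a>0$, then*
$$R_\rho(t)\sim C\,R(t)\Big(\int_t^\infty R\Big)^{a}. \tag{3}$$
*In particular $R_\rho\le CR^{1+a/4}$.*

Condition (2) holds whenever $\rho$ has a bounded density near $b_c$. In case (iii), $R=t^{-\theta+o(1)}$ gives the exponent
$$\theta_a=\theta+a(\theta-1)=\frac{\gamma+a}{\gamma-1}.$$
For one-sided chains, $R_\rho\sim Ct^{-2-a}$ unconditionally. If $\kappa>0$, as is expected in high dimensions, the decay constant is $\kappa$ in case (ii) and $(1+a)\kappa$ in case (iii). For example, initial fitnesses uniform on $[0,f_c]$ have $a=1$. With the one-dimensional estimate $\theta\approx1.59$ of [6], their exponent is about $2.18$.

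**Theorem 3.** *Take a symmetric or one-sided chain on a ring of $N$ sites, with the standard start. Then*
$$\sigma=\sum_{g\ge1}\exp\Big(-\int_0^{b_c}\mathbb E\min(|A_s|,g)\,ds\Big)<\infty.$$
*If $NR(t_N)\to\lambda\in(0,\infty)$, the number $W=NR_N(t_N)$ of persistent sites satisfies*
$$\mathbb E\zeta^W\to\exp\Big(-\frac{\lambda(1-\zeta)}{1+\sigma(1-\zeta)}\Big),\qquad 0\le\zeta\le1. \tag{4}$$
*Hence, if $T_{\rm cov}$ is the number of updates needed to change every site, $NR(T_{\rm cov}/N)$ converges in law to an exponential variable of mean $1+\sigma$.*

The limit (4) is a Poisson sum of geometric variables of mean $1+\sigma$. By Theorem 1, the order of $T_{\rm cov}$ lies between $N^{3/2}$ and $N^{7/4}$. If $R\sim Ct^{-\theta}$, then
$$\mathbb P\big(T_{\rm cov}\le uN^{1+1/\theta}\big)\to\exp\big(-Cu^{-\theta}/(1+\sigma)\big).$$
For one-sided chains this Fréchet law holds unconditionally, with $\theta=2$.

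***Theory:*** Write $\Delta=b_c-b$. Primes denote $d/db$, and differential relations are understood in integrated form.

**Avalanches.** When a $b$-avalanche stops, the values on its range are known only to exceed $b$. They are therefore independent copies of $b+{\rm Exp}(1)$. As $b$ increases, each $x\in A$ thus fires at rate one, with the effect
$$(A,S)\mapsto\big(A\cup(x+\tilde A),\ S+\tilde S\big). \tag{5}$$
Here $(\tilde A,\tilde S)$ is an independent avalanche at the current level, and $(A_0,S_0)=(\Gamma,1)$. This is the hierarchy of [3,4]. Details are given for the nearest-neighbour rule in [5, Prop. 2.1], and are the same for any $\Gamma$.

Let $m_j=\mathbb E\min(|A|,j)$. Then (5) gives $m_j'\le m_j^2$, and letting $j\to\infty$ shows that $b_c>0$ and $n\ge1/\Delta$. For $X=\min(S,j)$ it gives $(\mathbb EX)'\le n\,\mathbb EX$. Since $|A|\le|\Gamma|S$, it also gives $(\mathbb EX^i)'\le C_i\,\mathbb EX\,\mathbb EX^i$. So all moments of $S$ and $|A|$ are finite below $b_c$. With $M=\mathbb E|A|^2$,
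$$\chi'=n\chi,\qquad M'\le3nM,\qquad n'=\mathbb E\,\nu(A,\tilde A),$$
where $\nu(A,B)=\sum_{x\in A}|(x+B)\setminus A|$. Hence
$$\chi=\exp\int_0^bn,\qquad M\le C\chi^3,\qquad n'\le n^2. \tag{6}$$

For a lower bound on $n'$ we use the ordered-group form of Pollard's inequality [10]; a similar estimate underlies [5]. List $A$ and $\tilde A$, of sizes $p$ and $\tilde p$, in lexicographic order. The $p\times\tilde p$ table of their sums splits into nested hooks: hook $i$ runs along row $i$ to column $\tilde p-i+1$ and then down that column. Its $p+\tilde p-2i+1$ entries increase strictly, so at most $p$ of them lie in $A$. Summing over $i\le j$ gives
$$\nu(A,\tilde A)\ge j(\tilde p-j)\qquad\text{for }j\le\min(p,\tilde p).$$
Suppose $p\le\tilde p$. If $\tilde p\ge2p$, take $j=p$. Otherwise take $j=\lfloor\tilde p/2\rfloor$, and $j=\lfloor p/2\rfloor$ with the sets exchanged. In both cases $\nu(A,\tilde A)+\nu(\tilde A,A)\ge(p\tilde p-1)/2$. Therefore $n'\ge(n^2-1)/4\ge3n^2/16$, so $b_c<\infty$ and $n\le C/\Delta$.

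Now $d\ln n/d\ln\chi=n'/n^2$ and $\int n^{-1}d\ln\chi=b_c$. It follows that
$$n\ge c\chi^{1/4},\qquad \chi\le C\Delta^{-4},\qquad t(b)=\int\frac{d\chi}{n}\le C\chi^{3/4}. \tag{7}$$
Also $t(b)\to\infty$ as $b\uparrow b_c$, because $\chi\ge n/|\Gamma|\ge c/\Delta$.

For the chains the ranges are intervals. If $\tilde A=[-\tilde l,\tilde r]$, then
$$\nu(A,\tilde A)=\sum_{j=0}^{p-1}\big[(\tilde l-j)_++(\tilde r-j)_+\big]\le\sum_{j=1}^p(\tilde p-j)_+\le\frac{\tilde p^2}2. \tag{8}$$
The first inequality follows from convexity and is an equality in the one-sided case. Symmetrising it gives $2n'\le n^2-\mathbb E\min(p,\tilde p)$, again with equality in that case. Thus $n\le C\chi^{1/2}$ and $t(b)\ge c(\chi^{1/2}-1)$. For one-sided chains $n'/n^2=1/2-O(1/n)$, so
$$n\sim c\chi^{1/2},\qquad t(b)\sim C\chi^{1/2}. \tag{9}$$

**The large-$N$ limit.** Give each site $x$ a *seed* at level $\eta_x$ and a rate-one Poisson process of further levels. Call all of these *events*. An event at $(x,s)$ carries an independent $s$-avalanche $(A,S)$ and *covers* $x+A$.

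Take the events in order of increasing level. A site is *touched* once an active event has covered it. A seed is active if its site is still untouched, and a Poisson event is active if its site is already touched. Let $U_b$ be the set untouched at level $b$, and $T_b$ the total duration of the active events up to that level. On the torus, the argument for (5) identifies $(U_b,T_b)$ in law, jointly in $b$, with the persistent set and the number of updates when all values first exceed $b$.

Fix $b<b_c$. A *path* to $x$ is a sequence of events at increasing levels $\le b$, each covering the site of the next, and the last covering $x$. On $\mathbb Z^d$ the mean number of paths with $j$ events is at most $[(b+1)n(b)]^j/j!$. So there are finitely many paths to $x$. They determine which events at $x$ are active and whether $x\in U_b$. This defines $U_b$ on $\mathbb Z^d$.

A torus avalanche is the projection of one on $\mathbb Z^d$ unless the latter has diameter at least $L$. The diameter is at most $CS_b$, and $\mathbb ES_b^{d+1}<\infty$. Hence all torus events up to level $b$ can be taken to be such projections, with probability tending to one.

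The path bound then holds on the torus too. The probability of a path to $x$ whose step lengths sum to more than $K$ tends to zero as $K\to\infty$, uniformly in $L$. Apart from such paths, the outcome at $x$ depends only on independent data within distance $K$. The law of large numbers, with Cauchy–Schwarz for the durations at the exceptional sites, gives
$$\frac{|U_b|}N\to P(b):=\mathbb P(0\in U_b),\qquad \frac{T_b}N\to t_\rho(b):=\int_0^b\chi\,\big[(1-P)\,ds+P\,dH\big]. \tag{10}$$
Here $dH=d\rho/\bar\rho$ is the hazard of a seed.

Both limits are continuous in $b$. Since $P\le\bar\rho$, the function $t_\rho$ tends to infinity at $b_c$, and it increases strictly once it is positive. Monotonicity of $R_N$ therefore gives $R_N(t)\to R_\rho(t)$, where $R_\rho(t_\rho(b))=P(b)$. This proves Theorem 2(i). From now on we assume $\bar\rho>0$ on $[0,b_c)$.

Put $\tau_b(x)=\mathbb P(0\in x+A_b)$, so that $\tau_b(0)=1$ and $\sum_x\tau_b(x)=n$. Summing the rates at which an active event first covers $0$ gives
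$$-dP=\sum_x\tau_b(x)\big[\mathbb P(0\in U_b,\,x\notin U_b)\,db+\mathbb P(0,x\in U_b)\,dH\big].$$
Define
$$Y=\frac{e^{-b}\chi P}{\bar\rho},\qquad Q=\sum_{x\ne0}\tau_b(x)\,\mathbb P(0,x\in U_b).$$
The equation becomes
$$dY=\frac{e^{-b}\chi}{\bar\rho}\,Q\,(db-dH),\qquad Y(0)=1. \tag{11}$$

*Proof of Theorem 1.* For the standard start $dH=db$, so $Y\equiv1$, and (10) gives (1). The integral identity follows from $db=R\,dt$. The rate $-d\ln R/dt=n/\chi$ is nonincreasing by (6). The bounds follow from (7)–(9). ∎

**Initial conditions.** For general $\rho$ we must control the two-site term $Q$. Set
$$q_b(x)=\exp\Big(-\int_0^b\mathbb E|A_s\setminus(A_s+x)|\,ds\Big),\qquad Z(b)=\sum_x\tau_b(x)\,q_b(x).$$
The first lemma shows that $Z$ is only logarithmic, although $\sum_x\tau_b(x)$ is of order $1/\Delta$. It needs no information about the shape of avalanches.

**Lemma 1.** $Z(b)\le2|\Gamma|\,(1+\ln n(b))$.

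*Proof.* Let $\varphi(u)=1-(1-u)_+^2$, which lies between $\min(u,1)$ and $2\min(u,1)$. For $u,v\ge0$,
$$\varphi(u+v)-\varphi(u)\le(1-u)_+\,\varphi(v).$$
This is trivial for $u\ge1$. Otherwise put $e=1-u$. The left side is $2ev-v^2\le e\varphi(v)$ when $v\le e$, and $e^2\le e\varphi(e)\le e\varphi(v)$ when $v>e$. By (5), $\psi=\mathbb E\varphi(|A|/j)$ therefore satisfies
$$(\ln\psi)'\le\mathbb E\big[|A|\,(1-|A|/j)_+\big].$$

Let $F$ be any set of $j$ sites. Since $\sum_x|A\cap(A+x)|=|A|^2$, the average of $|A\setminus(A+x)|$ over $x\in F$ is at least $|A|(1-|A|/j)_+$. So some $x\in F$ has
$$q_b(x)\le\frac{\psi(0)}{\psi(b)}\le\frac{2|\Gamma|}{m_j(b)}.$$
In particular, the $j$th largest value of $q_b$ on any finite set obeys this bound. As $Z=\mathbb E\sum_{x\in-A_b}q_b(x)$, and $m_0=0$, $m_1=1$,
$$Z\le2|\Gamma|\sum_{j\ge1}\frac{\mathbb P(|A_b|\ge j)}{m_j}=2|\Gamma|\sum_{j\ge1}\frac{m_j-m_{j-1}}{m_j}\le2|\Gamma|(1+\ln n).\qquad∎$$

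The process $U_b$ is not monotone in the events, since touching a site cancels its seed. We therefore compare it with a monotone process. Choose $b_0<b_c$ with $z=\bar\rho(b_0)<1$, and let $\Xi=\{x:\eta_x\le b_0\}$. For $b>b_0$, let $V_b$ consist of the sites outside $\Xi$ that no path of Poisson events with levels in $(b_0,b]$ reaches from $\Xi$. All sites of $\Xi$ are touched by level $b_0$, so $U_b\subset V_b$. Write $v_b(F)=\mathbb P(F\subset V_b)$.

**Lemma 2.** *Uniformly in $b\in(b_0,b_c)$ and $x\ne0$,*
$$v_b(\{0\})\le\frac C{\chi(b)},\qquad v_b(\{0,x\})\le\frac{C\,q_b(x)}{\chi(b)}.$$

*Proof.* Let $F$ have one or two points. Both claims say that $v_b(F)\le C\exp(-\int_0^b\mathbb E|F-A_s|\,ds)$, where $F-A$ is the set of differences.

Put $h(y)=\mathbb P((y+A_b)\cap F\ne\emptyset)$. Then $h\le1$ and $\sum_yh(y)=\mathbb E|F-A_b|\le2n$. The forward equation for $V_b$ is
$$(\ln v_b(F))'=-\mathbb E|F-A_b|+D(b),\qquad D(b)=\sum_yh(y)\,\frac{v_b(F\cup\{y\})}{v_b(F)}.$$
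It suffices to bound $\int_{b_0}^{b_c}D$ uniformly in $F$. Since $D\le2n$, we may assume that $b$ is close to $b_c$.

We use the backward exploration of additive growth processes [11]. Start from $F$ at level $b$ and descend to $b_0$. Whenever a Poisson event covers a point of the current set, add the site of that event. The final set $\hat F$ is finite and independent of $\Xi$, and $F\subset V_b$ exactly when $\hat F\cap\Xi=\emptyset$. Thus
$$v_b(F)=\mathbb Ez^{|\hat F|}\ge z^2\,\mathbb P(\hat F=F)\ge z^2\chi(b)^{-2}.$$
Let $\mathbb E^*$ denote expectation given $F\subset V_b$. Then $\mathbb E^*z^{-|\hat F|}=1/v_b(F)$, and Jensen's inequality gives
$$\mathbb E^*|\hat F|\le C(1+\ln\chi(b)). \tag{12}$$

Choose $s\in(b_0,b)$ with $\chi(s)=\chi(b)^{1/20}$, and put
$$\omega(y)=\int_{b_0}^s\mathbb E|A_u\cap(A_u+y)|\,du.$$
By (6), $\sum_y\omega(y)=\int_{b_0}^sM\le C\chi(s)^3$. Call $y$ *near* if $y\in\hat F$ or $\sum_{x\in\hat F}\omega(y-x)\ge1$. There are at most $C|\hat F|\chi(s)^3$ near sites.

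Now condition on the exploration and on $\hat F\cap\Xi=\emptyset$. The Poisson events that cover no point of $\hat F$ have not been examined, so they keep their original law. The sites outside $\hat F$ still belong to $\Xi$ independently, each with probability $1-z$.

If $y$ is not near, the events with levels in $(b_0,s]$ that cover $y$ and miss $\hat F$ have total intensity at least
$$\int_{b_0}^sn-\sum_{x\in\hat F}\omega(y-x)\ge\ln\chi(s)-C.$$
Their intensity $\mu_x$ at a given site $x$ is at most $b_c$, and it vanishes on $\hat F$ because $0\in A$. If one of them sits in $\Xi$, then $y\notin V_b$. The conditional probability that $y\in V_b$ is therefore at most
$$\prod_x\big[1-(1-z)(1-e^{-\mu_x})\big]\le\exp\Big(-c\sum_x\mu_x\Big)\le C\chi(s)^{-c}.$$

Summing over near and other sites and using (12),
$$D(b)\le C(1+\ln\chi)\,\chi^{3/20}+Cn\chi^{-c}.$$
The first term is integrable up to $b_c$ because $\chi\le C\Delta^{-4}$. The second is integrable because $n\,db=d\chi/\chi$. ∎

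*Proof of Theorem 2(ii) and (iii).* **Upper bound.** The event $F\subset U_b$ requires both $F\subset V_b$ and $\eta>b$ on $F$. The former depends on the initial values in $F$ only through the requirement that they exceed $b_0$. Hence
$$\mathbb P(F\subset U_b)\le(\bar\rho(b)/z)^{|F|}\,v_b(F).$$
Lemma 2 gives $Y\le C$ and $Q\le C\bar\rho^2Z/\chi$. By (11),
$$|dY|\le CZ\,(db+d\rho)\qquad\text{on }(b_0,b_c). \tag{13}$$

**Lower bound.** Fix $b_1\in(b_0,b_c)$ and take $b>b_1$. Let $\mathcal N$ be the event that $\eta_0>b$ and no Poisson event of level $\le b$ covers $0$. Then $\mathbb P(\mathcal N)=\bar\rho(b)/\chi(b)$. Write $\mathbb P^\circ$ for the law given $\mathcal N$.

Set $V_s=\mathbb Z^d$ for $s\le b_0$, and call $x\ne0$ a *candidate* if $\eta_x\le b$ and $x\in V_{\eta_x}$. On $\mathcal N$, only a candidate's seed can touch $0$ by level $b$. Candidacy does not depend on the avalanches carried by seeds. Consequently
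$$P(b)\ge\mathbb P(\mathcal N)\;\mathbb E^\circ\prod_{x\ {\rm candidate}}\big(1-\tau_{\eta_x}(x)\big). \tag{14}$$

Let $X$ be the sum of $\tau_{\eta_x}(x)$ over candidates. For $s\in(b_0,b]$, the set $V_s$ depends only on $\Xi$ and the Poisson events up to level $s$. For these data, conditioning on $\mathcal N$ and on $\eta_x=s$ means that $0,x\notin\Xi$ and that no Poisson event up to $s$ covers $0$. This condition has probability $z^2/\chi(s)$ and forces $0\in V_s$. By Lemma 2,
$$\mathbb P^\circ(x\in V_s\mid\eta_x=s)\le z^{-2}\chi(s)\,v_s(\{0,x\})\le Cq_s(x).$$
Hence $\mathbb E^\circ X\le n(b_0)+C\int_0^bZ\,d\rho$.

If $x\notin-\Gamma$, then $\tau_s(x)\le1-\mathbb P(A_s=\Gamma)\le1-e^{-|\Gamma|b_c}$, and so $1-\tau_s(x)\ge e^{-C\tau_s(x)}$. It remains to exclude candidates in $-\Gamma$.

For each nonzero $x\in-\Gamma$, choose $y\in(x-\Gamma)\setminus(-\Gamma)$. This is possible because no finite nonempty set is invariant under a nonzero translation. Require that $y\in\Xi$, that $y$ has a Poisson event in $(b_0,b_1)$ with range $\Gamma$, and that $\eta_x>b_1$. That Poisson event covers $x$ but not $0$, so $x$ is not a candidate. The intersection $\mathcal D$ of these finitely many requirements has positive $\mathbb P^\circ$-probability, independent of $b$.

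Jensen's inequality gives
$$\mathbb E^\circ[1_{\mathcal D}\,e^{-CX}]\ge\mathbb P^\circ(\mathcal D)\exp\big(-C\,\mathbb E^\circ X/\mathbb P^\circ(\mathcal D)\big).$$
With (14) and the upper bound, this yields
$$c\exp\Big(-C\int_0^bZ\,d\rho\Big)\le Y(b)\le C. \tag{15}$$

**Conclusion.** By Lemma 1, $Z\le C(1+|\ln\Delta|)$. Since $\rho([s,b_c))\to0$ as $s\uparrow b_c$, the integral in (15) is $o(|\ln\Delta|)=o(\ln\chi)$. So $Y=\chi^{o(1)}$ in all cases. Under (2), which is automatic in case (iii), (13) and (15) show that $Y$ has a finite positive limit.

To return to physical time, use (10):
$$t_\rho(b)-t(b)=\int_0^be^sY\,(d\rho-\bar\rho\,ds).$$
Because $Y$ is bounded, this converges to a finite limit $t_0$. By Theorem 1, $R(t+u)/R(t)\to e^{-\kappa u}$ locally uniformly in $u$, and the same holds for $\int_t^\infty R$. At $t=t_\rho(b)\to\infty$ we therefore have
$$R_\rho(t)=\frac{e^bY\bar\rho}{\chi}\sim e^{b_c+\kappa t_0}\,Y(b)\,\bar\rho(b)\,R(t),\qquad \Delta\sim e^{\kappa t_0}\int_t^\infty R.$$
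This proves (ii) and (3). The last assertion of (iii) follows from $\Delta\le C\chi^{-1/4}$. ∎

**The last persistent sites.** Theorem 3 concerns levels at which $\chi$ is of order $N$. We first show that avalanches at those levels are still much shorter than the ring.

**Lemma 3.** *For the chains, $J(b):=\int_0^bM\le C\chi(b)^{5/6}$.*

*Proof.* In a symmetric chain write $A=[-l,r]$ and $p=l+r+1$, and put $u_j=(\tilde r-j)_+$. Since $\tilde l$ and $\tilde r$ have the same law, (5) gives
$$\big(\mathbb E(l^2+r^2)\big)'=\mathbb E\sum_{j=0}^{p-1}\big[2(p-1)u_j+2u_j^2\big].$$
The sum equals
$$2p\tilde r^2-\begin{cases}p(p-1)(p-2)/3,&\tilde r\ge p-1,\\[2pt] \tilde r(\tilde r-1)\big[p-\tfrac23(\tilde r+1)\big],&\tilde r\le p-1,\end{cases}$$
so it is at most $2p\tilde r^2$. The derivative is thus at most $n\,\mathbb E(l^2+r^2)$. Hence $M\le C\chi$, and $J\le Ct(b)\le C\chi^{3/4}$.

In a one-sided chain, the increments of $|A|^2$ sum to at most
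$$G(p,\tilde p)=\int_0^p\big[\max(p,x+\tilde p)^2-p^2\big]\,dx.$$
For $p\le\tilde p$,
$$G(p,\tilde p)+G(\tilde p,p)=\tfrac43\big(p\tilde p^2+p^2\tilde p\big)-\tfrac13p(\tilde p-p)^2.$$
So $M'\le\frac43nM$ and $M\le C\chi^{4/3}$. (For $k=1$ a stronger bound is in [9].) By (9), $J=\int M\,d\chi/(n\chi)\le C\chi^{5/6}$. ∎

*Proof of Theorem 3.* Choose $b=b_N$ with $N/\chi(b)\to\lambda$. For the standard start, the active events at each site form a rate-one Poisson process. The mean number of them with $|A|\ge N$ is at most $J/N\to0$, so we may use projected avalanches from $\mathbb Z$.

The set $U_b$ is then the part of the ring left uncovered by Poisson intervals, as in [12]. Suppose $j$ sites cut the ring into arcs of lengths $g_1,\dots,g_j$. An interval $A$ covers one of these sites from exactly $\sum_i\min(|A|,g_i)$ positions. Also $|A\setminus(A+g)|=\min(|A|,g)$. All $j$ sites therefore persist with probability $\prod_iq_b(g_i)$, and
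$$\mathbb E\binom{|U_b|}{j}=\frac Nj\sum_{\substack{g_1+\dots+g_j=N\\ g_i\ge1}}\ \prod_iq_b(g_i). \tag{16}$$

Write $q_b(g)=1/\chi+\varepsilon(g)$. Then $\varepsilon(g)=(e^I-1)/\chi$, where
$$I=\int_0^b\mathbb E(|A_s|-g)_+\,ds\le C\chi^{5/6}/g.$$
If $\chi\le g^{6/5}$, this gives $\varepsilon(g)\le C\chi^{-1/6}/g$. Otherwise, take $s<b$ with $\chi(s)=g^{6/5}$ and apply the same estimate at level $s$, to get $\varepsilon(g)\le q_s(g)\le Cg^{-6/5}$. Since $\chi$ is of order $N$,
$$0\le\varepsilon(g)\le Cg^{-7/6}\qquad(1\le g\le N).$$
By dominated convergence, $\sigma<\infty$ and $\sum_{g\le N}\varepsilon(g)\to\sigma$.

Expand the product in (16). The term with no factor $1/\chi$ is $O(N^{-1/6})$, because some $g_i\ge N/j$. For the terms with $i\ge1$ such factors, dominated convergence gives
$$\mathbb E\binom{|U_b|}j\to\sum_{i=1}^j\binom{j-1}{i-1}\frac{\lambda^i\sigma^{j-i}}{i!}.$$
These are the Taylor coefficients of $\exp[\lambda w/(1-\sigma w)]$ at $w=0$. With $w=\zeta-1$, they are the binomial moments of the law in (4). That law has an exponential moment, so $|U_b|$ converges to it.

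It remains to replace levels by times. The variable $T_b$ is compound Poisson, with mean $Nt(b)$ and variance $N\int_0^b\mathbb ES^2$. From (5) and (8),
$$\big(\mathbb E[S|A|]\big)'\le n\,\mathbb E[S|A|]+\tfrac32\chi M,\qquad (\mathbb ES^2)'=n\,\mathbb ES^2+2\chi\,\mathbb E[S|A|].$$
Dividing by $\chi$ and integrating gives
$$\mathbb E[S|A|]\le C\chi^{11/6},\qquad \mathbb ES^2\le\chi\big(1+C\chi^{5/6}t(b)\big).$$
The relative variance of $T_b$ is therefore $O(\chi^{5/6}/N)$, which tends to zero.

For the chains, $d(\chi/n)/dt=1-n'/n^2\ge1/2$, so $d\ln\chi/d\ln t=tn/\chi\le2$. Fix $\delta\in(0,1)$ and define $b_\pm$ by $N/\chi(b_\pm)=\lambda(1\mp\delta)$. The ratios $t(b_+)/t_N$ and $t_N/t(b_-)$ then stay above a constant greater than one. With probability tending to one,
$$T_{b_-}<\lfloor Nt_N\rfloor<T_{b_+},\qquad\text{and so}\qquad |U_{b_+}|\le W\le|U_{b_-}|.$$
Letting $\delta\to0$ proves (4). Setting $\zeta=0$ gives $\mathbb P(T_{\rm cov}\le Nt_N)\to e^{-\lambda/(1+\sigma)}$, which is the last assertion. ∎

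***Summary:*** For independent, continuously distributed initial values with some weight below $f_c$, persistence is governed by the product of the initial tail $\bar\rho$ and the reciprocal mean avalanche duration $1/\chi$. If the initial law has weight on both sides of $f_c$, the decay is universal in every dimension. If it ends at $f_c$, there is a continuum of decay laws. If it ends below $f_c$, persistence vanishes in finite time. On a ring with the standard start, the large-$N$ law remains valid until only finitely many persistent sites are left, and it fixes the distribution of the cover time.

We have not proved that $\gamma$ exists for symmetric rules, or that it is independent of the rule; the three theorems need neither statement. Supercritical initial states, and the two variants in [6] that do not resample every affected site afresh, are not covered here.
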